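# Ground states of non-convex elastic chains: the generalized Cauchy–Born rule and interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Causin, Solci and Truskinovsky asked when the minimizers of a non-convex chain with long-range quadratic interactions are periodic, quasi-periodic, or mixtures of such states. For the exponential kernel we show that the answer depends on the number of wells. For two uniformly convex wells of arbitrary shape, at every interaction strength and range, the ground state is unique and is generated by a circle rotation. The homogenized energy is given by a convex cell problem, and the phase fraction is a complete devil's staircase in the stress. For $k$ wells and sufficiently screened completely monotone kernels, the ground state at given phase fractions is generated by the symmetric exchange of $k$ intervals. With three or more wells it is weakly mixing for almost every composition, so the generalized Cauchy–Born rule fails.

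## 1. Introduction

### 1.1 The question and previous results

The paper [1] studies the homogenized energy

$$
Q(\bar z)=\lim_{N\to\infty}\frac1N\min\Big\{\sum_{i=1}^N f(u_i-u_{i-1})+\sum_{i,j=0}^N m_{|i-j|}(u_i-u_j)^2:\ u_0=0,\ u_N=N\bar z\Big\},
$$

where $f$ is non-convex and $m_n\ge0$. It is denoted there by $\widehat Q_{\mathbf m}f$. The *generalized Cauchy–Born rule* holds when $Q$ can be computed on periodic or quasi-periodic states. The authors ask when every minimizer is such a state or a mixture of them. They aim at a theory for *bi-convex* $f$, meaning convex on each side of a point $z^*$. They also conjecture that the energy has corners, as a function of the phase fraction, at the essential periodic states.

The following cases were known.

* The paper [1] treats bi-convex $f$ for kernels with a single coefficient beyond nearest neighbours. Interface energies for that case are in [2].
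* For the exponential kernel, the bi-quadratic and truncated quadratic potentials were solved by Novak and Truskinovsky [3]. The paper [1] treats truncated convex potentials, whose second branch is constant.
* Two parabolas of equal curvature reduce to an Ising model with pair interactions. For convex pair interactions, the ground states were found by Hubbard and by Pokrovsky and Uimin, and the devil's staircase by Bak and Bruinsma [4].
* Related non-convex chains were studied numerically by Marchand, Hood and Caillé. Sasaki and Griffiths reduced a special class of them to Frenkel–Kontorova models [5].

For general wells, eliminating the strains produces many-body interactions, and the twist condition of Aubry–Mather theory fails. Thus neither [4] nor the results on twist maps [6, 7, 8] apply directly.

Weakly mixing ground states are related to Ruelle's "turbulent crystals". They are known to occur for Baire-generic interactions in a large space of many-body potentials [9]. Here they arise in an explicit chain with pair interactions.

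### 1.2 Setting

**Kernels.** Let $0<q<1$. A kernel is *exponential* if $m_n=\rho q^n$ with $\rho>0$. It is *$q$-screened* if $m_2>0$ and
$$m_n=\int_{[0,q]}t^{n-1}\,d\pi(t)$$
for a finite positive measure $\pi$. Examples are sums of exponential kernels and $m_n=n^{-p}q^n$ with $p>0$. Put $a=2\sum_n n^2m_n$.

**Wells.** Let $k\ge 2$ and let $f_0,\dots,f_{k-1}:\mathbb R\to(-\infty,\infty]$ be proper and lower semicontinuous. Assume:

* **(W1)** For some $\Lambda>0$, each $f_j(z)-z^2/(2\Lambda)$ is convex. Also, $f_0$ is finite on a left half-line and $f_{k-1}$ on a right half-line.

Let $\phi_j$ be the Legendre transform of $f_j$. Then $Z_j=\phi_j'$ is nondecreasing and $\Lambda$-Lipschitz. It gives the strain of phase $j$ as a function of stress. Assume also:

* **(W2)** $Z_0<Z_1<\dots<Z_{k-1}$ pointwise.

A *$k$-well potential* is a continuous $f$ that is uniformly convex on each of $k$ consecutive closed intervals covering $\mathbb R$, with $f'(z^*-)>f'(z^*+)$ at each junction $z^*$. Its restrictions to these intervals, extended by $+\infty$, satisfy (W1) and (W2). Indeed, $Z_j(\sigma)=Z_{j+1}(\sigma)$ would require $f'(z^*-)\le\sigma\le f'(z^*+)$. Another example is $f_j(z)=(z-j)^2$.

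For labels $s_i\in\{0,\dots,k-1\}$ and strains $y_i=u_i-u_{i-1}$, set
$$E_N(s,y)=\sum_{i=1}^Nf_{s_i}(y_i)+\sum_{i,j=0}^Nm_{|i-j|}(u_i-u_j)^2 .$$
Minimizing $E_N/N$ at mean strain $\bar z$ gives, in the limit, $Q(\bar z)$ for $f=\min_jf_j$.

Let $\Theta$ be the simplex of probability vectors and $\Theta^\circ$ its interior. Prescribing also the numbers $N_j$ of labels $j$, with $N_j/N\to\theta_j$, defines the phase-constrained energy $Q(\theta,\bar z)$ of [1]. The existence of these limits is part of our statements. For $k=2$ we identify $\theta$ with $\theta_1\in[0,1]$.

**The cell problem.** Cut $[0,1)$ into consecutive half-open intervals $I_0,\dots,I_{k-1}$ of lengths $\theta_j$, and put $\iota(x)=j$ on $I_j$. The *symmetric interval exchange* $T=T_\theta$ translates these intervals into the reverse order. For $k=2$ it is the rotation by $\theta$. Define
$$
\mathcal E(\zeta)=\int_0^1\Big[f_{\iota(x)}(\zeta(x))+2\sum_{n\ge1}m_n\Big(\sum_{l=0}^{n-1}\zeta(T^lx)\Big)^2\Big]dx,
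$$
$$
\mathcal C(\theta,\bar z)=\inf\Big\{\mathcal E(\zeta):\ \zeta\in L^2(0,1),\ \int\zeta=\bar z\Big\}.
$$
This is a strictly convex problem. If $N\theta$ has integer entries, $T$ permutes $N$ equal intervals and the problem has $N$ variables.

A sequence of chains *converges to $(T,\zeta)$* if the following holds for every $L$. The empirical distribution of the blocks $(s_{i+l},y_{i+l})_{0\le l<L}$ converges, weakly and with second moments, to the law of $(\iota(T^lx),\zeta(T^lx))_{0\le l<L}$ for uniformly distributed $x$.

**Definition.** The *exchange rule holds at $(\theta,\bar z)$* if $Q(\theta,\bar z)=\mathcal C(\theta,\bar z)$ and every asymptotically minimizing sequence converges to $(T_\theta,\zeta)$, where $\zeta$ minimizes the cell problem.

### 1.3 Results

**Theorem A (two wells).** Let $k=2$ and let the kernel be exponential, with arbitrary $\rho$ and $q$.

1. The exchange rule holds for all $\theta\in(0,1)$ and $\bar z\in\mathbb R$.
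2. $Q(\bar z)=\min_{\theta\in[0,1]}\mathcal C(\theta,\bar z)$, and the minimum is attained at a unique $\theta(\bar z)$. Every asymptotically minimizing sequence for $Q(\bar z)$ converges to the corresponding state. The function $Q$ is strictly convex.
3. The formulas $Q(\theta,\bar z)=\mathcal C(\theta,\bar z)$ for $0<\theta<1$, and $Q=\inf_\theta\mathcal C$, hold for every continuous, non-convex, bi-convex $f\ge0$. Uniform convexity is not needed for them.

Thus, with two wells, the ground state at every load is periodic or quasi-periodic, and is never a mixture.

**Theorem B (the staircase).** Let $f$ be a two-well potential, differentiable away from $z^*$, and let the kernel be exponential.

1. For every $\bar z$, the function $Q(\cdot,\bar z)$ has a corner at every rational point of $(0,1)$ and is differentiable at every irrational one.
2. The function $\theta(\bar z)$ is nondecreasing, Lipschitz, and onto $[0,1]$. It takes a value on a nondegenerate interval exactly when that value is rational.
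3. The strains $\bar z$ with $\theta(\bar z)$ irrational form a set of positive Lebesgue measure. The corresponding stresses $\lambda\in\partial Q(\bar z)$ form a set of Hausdorff dimension zero.

Part 1 proves, for this class, the non-differentiability conjectured in [1].

**Theorem C (any number of wells).**

1. Fix the wells, a compact set $\mathcal K\subset\Theta^\circ\times\mathbb R$, and $\bar m>0$. There is $q>0$ such that the exchange rule holds on $\mathcal K$ for every $q$-screened kernel with $m_1\le\bar m$.
2. If $f_j(z)=(z-j)^2$, $k\le7$ and $m_n=q^n$, the exchange rule holds on all of $\Theta^\circ\times\mathbb R$ for every $q\in(0,1)$.

The optimal arrangement of phases therefore depends only on $\theta$. Within this regime it does not depend on the wells, the kernel or the load.

**Theorem D (failure of the generalized Cauchy–Born rule).** Let $k\ge3$. For almost every $\theta\in\Theta^\circ$, whenever Theorem C covers $(\theta,\bar z)$, the limit state is weakly mixing. Every asymptotically minimizing sequence $y^N$ satisfies
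$$
\lim_N\frac1N\sum_{n=1}^N(y^N_n-\bar z)^2>0,\qquad 
\lim_N\ \sup_{\xi\in\mathbb R}\Big|\frac1N\sum_{n=1}^N(y_n^N-\bar z)e^{\mathrm in\xi}\Big|=0. \tag{1.1}
$$
Moreover, there are constants $\mu_j$ such that the same conclusions hold for the unconstrained problem $Q(\bar z)$ with $f=\min_j(f_j-\mu_j)$.

The limiting strain fluctuations have a nonzero spectral measure without atoms. Periodic states, quasi-periodic states and their finite mixtures have purely atomic spectral measure, so none of them is minimizing. This already happens for a minimum of three parabolas and the kernel $m_n=q^n$ of [1].

### 1.4 Method

We reduce the chain to a spin system and prove one combinatorial property of its ground states: successive differences between any two of them alternate in sign. For two wells, we combine Aubry's uncrossing argument within a phase with reflection and a swap of two bonds at an extremal site. For several wells, we use a Green function estimate.

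The link between such order conditions and interval exchanges comes from combinatorics on words [10]. De Luca, Edson and Zamboni [11] met it in an extremal problem for continuants. The use of an auxiliary variable for the exponential kernel goes back to [1, 3].

## 2. Reduction to a spin system

In this section the kernel is $q$-screened. Constants $C$ may depend on the wells and the kernel, and are locally uniform in the stress $\lambda$.

### 2.1 The kernel and its inverse

On the infinite chain the nonlocal energy is $\frac12\sum K_{i-j}y_iy_j$, where
$$K_l=4\sum_n(n-|l|)_+m_n=\int t^{|l|}\,d\kappa(t),\qquad d\kappa=\frac{4\,d\pi}{(1-t)^2},\qquad \sum_lK_l=2a .$$

**Lemma 1.** Convolution with $K$ has an inverse of the form
$$(A\sigma)_i=A_0\sigma_i-\sum_{n\ge1}\alpha_n(\sigma_{i+n}+\sigma_{i-n}),$$
with $\alpha_1>0$ and $0\le\alpha_{n+1}\le q\alpha_n$. Writing $\alpha=\sum\alpha_n$, we have
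$$A_0-2\alpha=\frac1{2a},\qquad A_0\le\frac1{2a}\Big(\frac{1+q}{1-q}\Big)^2 .$$

*Proof.* The symbol satisfies $\hat K(0)=2a$ and
$$\hat K(\xi)=\int\frac{1-t^2}{1-2t\cos\xi+t^2}\,d\kappa(t)\ge 2a\Big(\frac{1-q}{1+q}\Big)^2 .$$
This gives invertibility and the last two relations.

Suppose $\kappa$ has finite support $\{t_l\}\subset(0,q]$, and put $x=2\cos\xi$. Then $\hat K=\sum c_l/(x_l-x)$, with $c_l>0$ and $x_l=t_l+1/t_l$. This function increases between its poles, so its zeros $x_l'$ are simple and lie between them. Hence
$$1/\hat K=c-c'x-\sum_l\frac{c_l'}{x_l'-x},\qquad c',c_l'>0.$$
Write $x'_l=t+1/t$ with $0<t\le q$. The Fourier coefficients of $1/(x_l'-x)$ are a positive multiple of $t^{|n|}$. Thus $0\le\alpha_{n+1}\le q\alpha_n$.

General $\kappa$ follows by weak approximation. Finally, $\alpha_1=0$ would make $A$ and $K$ diagonal, contradicting $m_2>0$. ∎

For a diagonal matrix $c$ with $0\le c_i\le\Lambda$, let $G_c=(A+c)^{-1}$. Its Neumann series has nonnegative terms, which decrease as $c$ increases. So $G_c$ is symmetric and
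$$
\alpha_1^{|i-j|}(A_0+\Lambda)^{-|i-j|-1}\le G_c(i,j)\le K_{i-j}\le K_0q^{|i-j|}. \tag{2.1}
$$

### 2.2 Equilibria

Let $\Omega=\{0,\dots,k-1\}^{\mathbb Z}$, with shift $(Ss)_i=s_{i+1}$. Fix $\lambda\in\mathbb R$. The *equilibrium* of $s\in\Omega$ is the bounded solution $(\sigma(s),z(s))$ of
$$z_i=Z_{s_i}(\sigma_i),\qquad \sigma+Kz=\lambda. \tag{2.2}$$

To construct it, define $J_\lambda=[\sigma_-,\sigma_+]$ by
$$\sigma_-+2aZ_{k-1}(\sigma_-)=\lambda=\sigma_++2aZ_0(\sigma_+).$$
The map
$$\sigma\mapsto\sigma-(A_0+\Lambda)^{-1}\big[A(\sigma-\lambda)+(Z_{s_i}(\sigma_i))_i\big]$$
is an order-preserving contraction of $\ell^\infty$, with constant $(2\alpha+\Lambda)/(A_0+\Lambda)$. It preserves $J_\lambda^{\mathbb Z}$. So the equilibrium exists, is unique, and has all $\sigma_i\in J_\lambda$.

Put
$$\gamma=\min_j\min_{J_\lambda}(Z_{j+1}-Z_j)>0,\qquad \Gamma=\max_{J_\lambda}(Z_{k-1}-Z_0).$$
Subtracting two equilibrium equations gives
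$$\sigma(\tilde s)-\sigma(s)=-G_cr,\qquad r_i=(Z_{\tilde s_i}-Z_{s_i})(\sigma_i(s)), \tag{2.3}$$
where $c_i\in[0,\Lambda]$ is a difference quotient of $Z_{\tilde s_i}$.

With $\tau=\sigma-\lambda$, define the energy density
$$\psi(s)=f_{s_0}(z_0)+\tfrac12z_0(Kz)_0-\lambda z_0=-\phi_{s_0}(\sigma_0)-\tfrac12\tau_0(A\tau)_0. \tag{2.4}$$
Call a bounded function on $\Omega$ *regular* if it changes by at most $Cq^n$ when $s$ is changed outside $[-n,n]$. By (2.1) and (2.3), the functions $\sigma_0$, $z_0$ and $\psi$ are regular.

**Lemma 2.** For $s\in\Omega$ and $y\in\mathbb R^N$,
$$E_N(s,y)-\lambda\sum_{i=1}^N y_i\ \ge\ \sum_{i=1}^N\psi(S^is)+\frac1{4\Lambda}\sum_{i=1}^N(y_i-z_i(s))^2-C .$$
For $y=z(s)$, the left side differs from $\sum_{i=1}^N\psi(S^is)$ by at most $C$.

*Proof.* The nonlocal part of $E_N$ is a nonnegative form $\frac12\sum K^N_{ij}y_iy_j$. It counts only blocks of bonds contained in $[1,N]$. At most $2n$ blocks of length $n$ meet $[1,N]$ without being contained in it, so
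$$\sum_{i=1}^N\sum_{j\in\mathbb Z}|K_{i-j}-K_{ij}^N|\le8\sum_n n^3m_n<\infty .$$
This proves the second claim.

It also shows, by (2.2), that the left side has a subgradient at $y=z(s)$ of $\ell^2$ norm at most $C$. Uniform convexity and Young's inequality give the first claim. ∎

### 2.3 Ground states

We use the Mañé–Conze–Guivarc'h lemma [12]. It states that if $\chi$ is Hölder continuous on $\Omega$, and $\beta$ is the minimum of $\int\chi\,d\nu$ over shift-invariant probability measures, then $\chi\ge\beta+V\circ S-V$ for some continuous $V$.

For $\mu\in\mathbb R^k$ this gives
$$\psi(s)-\mu_{s_0}=\beta+R(s)+V(Ss)-V(s),\qquad R\ge0\text{ continuous}. \tag{2.5}$$

Let $\check s_i=s_{-i}$. Since $\psi(\check s)=\psi(s)$, the pair $R(\check s)$, $-V(S\check s)$ also satisfies (2.5). Averaging the two pairs, we may assume $R(\check s)=R(s)$. Define
$$X=X(\lambda,\mu)=\{s:\ R(S^is)=0\text{ for all }i\}.$$
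This set is compact and invariant under shift and reflection. It carries every invariant measure that minimizes $\int(\psi-\mu_{s_0})\,d\nu$.

Given $s$ and $\tilde s$, exchange their tails to form $s'=(s_{\le0},\tilde s_{\ge1})$ and $s''=(\tilde s_{\le0},s_{\ge1})$. The cost of this *splice* is
$$D(s,\tilde s)=\sum_{i\in\mathbb Z}\big[\psi(S^is')+\psi(S^is'')-\psi(S^is)-\psi(S^i\tilde s)\big].$$
The terms are $O(q^{|i|})$, so $D$ is continuous. Now insert (2.5). The $\mu$ and $\beta$ terms cancel, and the $V$ terms telescope to zero by uniform continuity. Hence
$$D(s,\tilde s)=\sum_i\big[R(S^is')+R(S^is'')\big]\ge0\qquad\text{for }s,\tilde s\in X. \tag{2.6}$$

The central property is the following.

> **(O)** If $s,\tilde s\in X$, and $i<j$ are consecutive sites at which they differ, then $(s_i-\tilde s_i)(s_j-\tilde s_j)<0$.

Call $\lambda$ *ordered* if $X(\lambda,\mu)$ satisfies (O) for every $\mu$.

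## 3. Two wells: every stress is ordered

**Proposition 3.** For $k=2$ and an exponential kernel, every $\lambda$ is ordered.

*Proof.* Inverting the symbol gives
$$A=\frac1{2a}-\frac1{2b}\Delta,\qquad b=2\rho\,\frac{1+q}{1-q},\qquad \frac ba=q+\frac1q-2, \tag{3.1}$$
where $\Delta$ is the discrete Laplacian.

Put $P_j(\tau)=Z_j(\lambda+\tau)+\tau/(2a)$. These are increasing homeomorphisms of $\mathbb R$, and $P_0<P_1$. Let $g_j$ be the Legendre transform of $\tau\mapsto\phi_j(\lambda+\tau)+\tau^2/(4a)$. It is strictly convex, with $g_j'=P_j^{-1}$.

Define $w_i(s)=(\tau_{i+1}-\tau_i)/(2b)$. Then (2.2) becomes
$$w_i-w_{i-1}=P_{s_i}(\tau_i),\qquad \tau_{i+1}-\tau_i=2bw_i. \tag{3.2}$$
These are the Euler–Lagrange equations of
$$H=\sum_i h_i,\qquad h_i(s,w)=g_{s_i}(w_i-w_{i-1})+bw_i^2 .$$
Substituting (2.4) and (3.2) gives
$$h_i(s,w(s))=\psi(S^is)+\tfrac12(\tau_{i+1}w_i-\tau_iw_{i-1}). \tag{3.3}$$

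We say that bond $i$ *starts* at $w_{i-1}$ and *ends* at $w_i$. Since $w_i(\check s)=-w_{-i-1}(s)$, reflection turns a bond from $x$ to $x'$ into a bond from $-x'$ to $-x$ with the same label.

**Surgery.** Let $s,\tilde s\in X$, with $w=w(s)$ and $\tilde w=w(\tilde s)$. We form new configurations $(s',w')$ and $(s'',w'')$ in one of two ways.

* A *splice* exchanges the labels and the values of $w$ at all indices $i\ge1$.
* A *swap* leaves the second configuration unchanged. In the first, it exchanges $s_0$ with $s_1$ and replaces $w_0$ by $w_{-1}+w_1-w_0$. This exchanges the increments of bonds $0$ and $1$.

In either case the total change $\delta H$ is a finite sum. We claim that
$$\delta H\ge b\|w'-w(s')\|_2^2+b\|w''-w(s'')\|_2^2. \tag{3.4}$$
By (2.3), both differences on the right lie in $\ell^1$. By convexity and (3.2), replacing $w',w''$ by $w(s'),w(s'')$ lowers $\delta H$ by at least the right side of (3.4). After this replacement, (3.3) and (2.5) show, as in (2.6), that the change equals $\sum_i[R(S^is')+R(S^is'')]\ge0$. This proves (3.4).

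In particular, a surgery with $\delta H\le0$ produces equilibria.

**Step 1. If $w_0=\tilde w_0$, then $\tau_0=\tilde\tau_0$ and $\tau_1=\tilde\tau_1$.**

The splice has $\delta H=0$, so $(s',w')$ is an equilibrium. Its bonds $0$ and $1$ have $\tau'_0=\tau_0$ and $\tau'_1=\tilde\tau_1$. Thus $\tilde\tau_1-\tau_0=2bw_0$. Comparing with (3.2) for $s$ and $\tilde s$ proves the claim.

**Step 2. If $s_i=\tilde s_i$, then $\operatorname{sgn}(w_{i-1}-\tilde w_{i-1})=\operatorname{sgn}(w_i-\tilde w_i)$.**

Shift so that $i=1$. If either difference vanishes, Step 1 gives $\tau_1=\tilde\tau_1$, and then (3.2) makes the other vanish.

Suppose the signs are strictly opposite. The splice creates the increments $\tilde w_1-w_0$ and $w_1-\tilde w_0$. They lie strictly between the old increments and have the same sum. Strict convexity of $g_{s_1}$ gives $\delta H<0$, contradicting (3.4).

**Step 3. The highest site.**

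Let $M=\max_{s\in X}w_0(s)$. By reflection the minimum is $-M$, so $M\ge0$.

If $M=0$, all $w_i$ vanish on $X$. Step 1 then gives $P_{s_0}(\tau_0)=0=P_{\tilde s_0}(\tau_0)$ for all $s,\tilde s\in X$, so $s_0=\tilde s_0$. Thus $X$ is a single constant sequence, and (O) holds.

Now let $M>0$, and fix $s\in X$ with $w_0=M$. By (3.2),
$$\tau_1>\tau_0,\qquad P_{s_1}(\tau_1)\le0\le P_{s_0}(\tau_0).$$
This forces $(s_0,s_1)=(1,0)$. The same argument at site $1$ shows that $w_1<M$.

Put $x=w_{-1}$ and $x'=w_1$, so $x+x'<2M$. The swap has
$$\delta H=b(x+x')(x+x'-2M).$$
If $x+x'\ge0$, the swapped configuration is therefore an equilibrium. It has the same $\tau_{-1}$ and $w_{-1}$ as before, and $\tau_0'=\tau_1$. By (3.2) this gives $\tau_1=\tau_0$, a contradiction. Hence
$$x+x'<0. \tag{3.5}$$

**Step 4. Comparing the two phases.**

We have found a $1$-bond from $x$ to $M$ and a $0$-bond from $M$ to $x'$. By Step 2 and the maximality of $M$, throughout $X$:

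* every $1$-bond starts at or below $x$;
* every $0$-bond ends at or below $x'$.

By reflection:

* every $1$-bond ends at or above $-x$;
* every $0$-bond starts at or above $-x'$.

With (3.5), this shows that *every $1$-bond starts strictly below, and ends strictly above, every $0$-bond*.

Finally, take any $s,\tilde s\in X$ and consecutive sites $i<j$ at which they differ, say with $s_i=1$ and $\tilde s_i=0$. Then $w_i>\tilde w_i$. Step 2 gives $w_{j-1}>\tilde w_{j-1}$. This excludes $s_j=1$, $\tilde s_j=0$, and proves (O). ∎

## 4. Several wells: screening implies order

**Proposition 4.** A stress $\lambda$ is ordered if
$$15\,q(1+a\Lambda)\,\Gamma\le\gamma. \tag{4.1}$$
In the setting of Theorem C(2), every $\lambda$ is ordered.

*Proof.* **Step 1. A formula for the splice cost.**

Suppose first that $s$ and $\tilde s$ differ at finitely many sites, and put $d_i=\phi_{\tilde s_i}-\phi_{s_i}$. For $t\in[0,1]$ and $\epsilon\in\{0,1\}$, let
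$$\Phi_i=\phi_{s_i}+td_i\quad(i\le0),\qquad \Phi_i=\phi_{s_i}+\epsilon d_i\quad(i\ge1).$$
The construction of §2.2 applies with $\Phi_i'$ in place of $Z_{s_i}$. It gives equilibria $\sigma^{t,\epsilon}\in J_\lambda^{\mathbb Z}$ that lie in $\sigma(s)+\ell^1$. On that affine space, $\sigma^{t,\epsilon}$ maximizes the concave functional
$$\sum_i\big[-\Phi_i(\sigma_i)-\tfrac12\tau_i(A\tau)_i-\psi(S^is)\big].$$

The functional is affine in $t$. So its maximum $\Psi(t,\epsilon)$ is convex in $t$, with subgradient $-\sum_{i\le0}d_i(\sigma_i^{t,\epsilon})$. Therefore
$$
\begin{aligned}
D(s,\tilde s)&=\Psi(0,1)+\Psi(1,0)-\Psi(0,0)-\Psi(1,1)\\
&=\int_0^1\sum_{i\le0}\big[d_i(\sigma_i^{t,1})-d_i(\sigma_i^{t,0})\big]\,dt .
\end{aligned}
$$
By the mean value theorem and the analogue of (2.3), the integrand equals
$$-\sum_{x\le0<y}r_x\,G_c(x,y)\,r_y. \tag{4.2}$$
Here each $r_i$ is a value of $Z_{\tilde s_i}-Z_{s_i}$ on $J_\lambda$, and $c$ and $r$ depend on $t$.

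**Step 2. The nearest source dominates.**

Fix $x<j$. Put
$$\varphi_y=G_c(x,y),\qquad B=\sum_{y<j}\alpha_{j-y}\varphi_y,\qquad W=\sum_{y>j}\varphi_y .$$
The equation $(A+c)\varphi=0$ holds at every site $y\ge j$. At $j$ it gives $B\le(A_0+\Lambda)\varphi_j$. Summing it over $y>j$ and using $\alpha_{n+1}\le q\alpha_n$ gives
$$A_0W\le\frac q{1-q}B+\alpha\varphi_j+2\alpha W .$$
By Lemma 1,
$$\frac W{\varphi_j}\le\frac q{1-q}\Big[\Big(\frac{1+q}{1-q}\Big)^2+2a\Lambda\Big]+\frac{2q}{(1-q)^2}.$$

Condition (4.1) implies $q\le1/15$. The right side is then at most $\eta:=5q(1+a\Lambda)$, and $\eta\Gamma\le\gamma/3$. Together with the reflected argument, this gives
$$\sum_{y>j}G_c(x,y)\le\eta\, G_c(x,j)\quad(x<j),\qquad \sum_{x<0}G_c(x,y)\le\eta\, G_c(0,y)\quad(y>0).$$

**Step 3. Conclusion.**

Suppose (O) fails. After shifting and possibly interchanging $s$ and $\tilde s$, we have $\tilde s_0>s_0$ and $\tilde s_j>s_j$ for some $j\ge1$, with equality in between. Replace $\tilde s$ by $s$ outside $[-n,n]$, where $n\ge j$.

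In (4.2) we have $r_0,r_j\ge\gamma$, all $|r_i|\le\Gamma$, and $r_y=0$ for $0<y<j$. Step 2 gives
$$
\begin{aligned}
\sum_{x\le0<y}r_xG_c(x,y)r_y
&\ge G_c(0,j)\big[(r_0-\eta\Gamma)(r_j-\eta\Gamma)-2\eta^2\Gamma^2\big]\\
&\ge\tfrac29\gamma^2G_c(0,j).
\end{aligned}
$$
By (2.1) this has a positive lower bound independent of $n$ and $t$. Letting $n\to\infty$ gives $D(s,\tilde s)<0$, contradicting (2.6).

**The parabolic case.** In Theorem C(2), $Z_j(\sigma)=j+\sigma/2$. Hence $c_i=1/2$ and $r_i=\tilde s_i-s_i$. By (3.1), $G_c(x,y)=C\omega^{|x-y|}$, where $C>0$, $0<\omega<1$ and
$$\omega+\frac1\omega=2+\frac ba+b=q+\frac1q+\frac4{1-q}-2 .$$
For $q\le1/7$ the right side exceeds $9$. For $q>1/7$ it exceeds $7+1/7$, because $1/q+4/(1-q)\ge9$. Thus $\omega<1/7$.

Formula (4.2) now gives
$$D=-C\Big(\sum_{x\le0}r_x\omega^{-x}\Big)\Big(\sum_{y\ge1}r_y\omega^y\Big).$$
The $r_i$ are integers with $|r_i|\le6$, and $6\omega/(1-\omega)<1$. So each sum has the sign of its first nonzero term. A violation of (O) again gives $D<0$. ∎

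## 5. From order to interval exchanges

Let $\nu_\theta$ be the law of the itinerary $s(x)=(\iota(T^ix))_{i\in\mathbb Z}$. Write $[v]$ for the cylinder of a word $v$.

**Lemma 5.** An invariant measure $\nu$ whose support satisfies (O), and whose letter frequencies are $\theta$, equals $\nu_\theta$.

*Proof.* Fix a word $v$, possibly empty. By (O), the matrix $(\nu[jvl])_{j,l}$ has no two positive entries $(j,l)$ and $(j',l')$ with $j<j'$ and $l<l'$. So for any $j_0,l_0$, one of the blocks $\{j\le j_0,\ l\le l_0\}$ and $\{j>j_0,\ l>l_0\}$ vanishes. Consequently
$$\sum_{j\le j_0,\ l\le l_0}\nu[jvl]=\Big(\sum_{j\le j_0}\nu[jv]+\sum_{l\le l_0}\nu[vl]-\nu[v]\Big)_+ .$$
By induction on word length, $\theta$ determines $\nu$.

It remains to see that the support of $\nu_\theta$ satisfies (O). The points whose itinerary begins with $v$ form an interval $U_v$, on which $T^{|v|}$ is a translation. Along $U_v$, the letter following $v$ is nondecreasing. The letter preceding $v$ is nonincreasing, because $T$ reverses the order of the intervals. This gives (O). ∎

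Define
$$\zeta_\lambda(x)=z_0(s(x)),\qquad \bar Z(\theta,\lambda)=\int\zeta_\lambda,\qquad e(\theta,\lambda)=\int\psi\,d\nu_\theta .$$
Equation (2.2) is the optimality condition for $\mathcal E(\zeta)-\lambda\int\zeta$. So uniform convexity gives
$$\mathcal E(\zeta)-\lambda\int\zeta\ \ge\ e(\theta,\lambda)+\frac1{2\Lambda}\|\zeta-\zeta_\lambda\|_2^2, \tag{5.1}$$
with equality at $\zeta_\lambda$. Using this at two stresses gives
$$\|\zeta_{\lambda'}-\zeta_\lambda\|_2^2\le\Lambda(\lambda'-\lambda)\big(\bar Z(\theta,\lambda')-\bar Z(\theta,\lambda)\big). \tag{5.2}$$
Thus $\bar Z$ is nondecreasing and $\Lambda$-Lipschitz in $\lambda$, and $\partial_\lambda e=-\bar Z$.

For $\theta\in\Theta^\circ$, the function $\mathcal C(\theta,\cdot)$ is finite and convex. Let $\lambda$ be a subgradient at $\bar z$. Then (5.1) shows that $\zeta_\lambda$ is the unique cell minimizer, and
$$\bar z=\bar Z(\theta,\lambda),\qquad \mathcal C(\theta,\bar z)=e(\theta,\lambda)+\lambda\bar z .$$

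**Proposition 6.** Let $\theta\in\Theta^\circ$ and $\lambda\in\partial_{\bar z}\mathcal C(\theta,\bar z)$.

1. If $\lambda$ is ordered, the exchange rule holds at $(\theta,\bar z)$.
2. Suppose $\nu_\theta$ is the only invariant measure minimizing $\int(\psi-\mu_{s_0})\,d\nu$. Then the unconstrained problem with wells $f_j-\mu_j$ has value $\mathcal C(\theta,\bar z)-\mu\cdot\theta$ at $\bar z$. All its asymptotically minimizing sequences converge to $(T_\theta,\zeta_\lambda)$.

*Proof.* *Upper bound.* Periodic measures are dense among the invariant measures of $\Omega$. So there are sequences $s^N$ whose empirical measures $\frac1N\sum_{i=1}^N\delta_{S^is^N}$ tend to $\nu_\theta$. Changing $o(N)$ labels gives the prescribed counts.

Take subgradients $\lambda_\pm$ at $\bar z\pm\varepsilon$. The corresponding equilibrium strains of $s^N$ have means tending to $\bar z\pm\varepsilon$. By Lemma 2, their energies per bond tend to $\mathcal C(\theta,\bar z\pm\varepsilon)$. A convex combination of them has mean exactly $\bar z$. Convexity of $E_N(s^N,\cdot)$, followed by $\varepsilon\to0$, gives the upper bound $\mathcal C(\theta,\bar z)$.

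*Part 1.* The minimum of $\int\psi\,d\nu$ at given frequencies is a finite convex function on $\Theta$. Let $\mu$ be a subgradient at $\theta$. Every minimizer with frequencies $\theta$ is carried by $X(\lambda,\mu)$, so it equals $\nu_\theta$ by Lemma 5.

Take any admissible sequence $(s^N,y^N)$ and extend its labels arbitrarily to $\mathbb Z$. Every limit of its empirical measures is invariant and has frequencies $\theta$. Lemma 2 gives
$$\liminf E_N/N\ge e(\theta,\lambda)+\lambda\bar z=\mathcal C(\theta,\bar z).$$
If $E_N/N$ tends to this value, the empirical measures must tend to $\nu_\theta$, and
$$\frac1N\sum_i\big(y_i^N-z_i(s^N)\big)^2\to0 .$$
Since $z_0$ is continuous on $\Omega$, this gives convergence to $(T_\theta,\zeta_\lambda)$.

*Part 2.* Apply the same argument to $\psi-\mu_{s_0}$, without the frequency constraint. ∎

Part 2 also holds when $\theta$ is a vertex of $\Theta$ and $\bar z=\bar Z(\theta,\lambda)$. In that case the affine chain gives the upper bound.

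### Proof of Theorem A

Part 1 follows from Propositions 3 and 6. The proof also shows that $e(\cdot,\lambda)$ is convex.

For two letters, (O) implies that $X$ is *balanced*:
$$\Big|\sum_{i=1}^n(s_i-\tilde s_i)\Big|\le1\qquad\text{for all }s,\tilde s\in X\text{ and }n\ge1. \tag{5.3}$$
So all invariant measures on $X(\lambda,0)$ have the same frequency $\vartheta(\lambda)$. By Lemma 5 there is exactly one such measure. In particular, $\vartheta(\lambda)$ is the unique minimizer of $e(\cdot,\lambda)$ on $[0,1]$.

The measure $\nu_\theta$ depends weakly continuously on $\theta$. With (5.2), it follows that $e$ and $\bar Z$ are jointly continuous. Hence $\vartheta(\lambda)$ and $\bar z(\lambda):=\bar Z(\vartheta(\lambda),\lambda)$ are continuous.

The convex function $F(\lambda)=-\min_\theta e(\theta,\lambda)$ has the continuous subgradient $\bar z(\lambda)$, so it is $C^1$. It is superlinear, because $F(\lambda)\ge\lambda y-\mathcal C(\frac12,y)$ for every $y$. Thus $\bar z(\lambda)$ takes every real value.

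Proposition 6(2) now applies at every mean strain, with $\theta(\bar z(\lambda))=\vartheta(\lambda)$. By (5.1), no other $\theta$ minimizes $\mathcal C(\cdot,\bar z(\lambda))$. Also $Q=F^*$, which is strictly convex because $F$ is differentiable. This proves part 2.

For part 3, note that $f+\varepsilon z^2$ is a two-well potential. Since $f\ge0$, its chain energy satisfies
$$E_N\le E_N^\varepsilon\le\Big(1+\frac{\varepsilon}{2m_1}\Big)E_N .$$
The same inequalities hold for $\mathcal E$. Let $\varepsilon\to0$. ∎

### Proof of Theorem C

Part 2 follows from Propositions 4 and 6.

For part 1, restrict to $q\le1/2$, so that $a\le24\bar m$. Test the cell problem with functions constant on each $I_j$. This shows that $\mathcal C(\theta,y)$ is bounded above, uniformly in the kernel, for $(\theta,\bar z)\in\mathcal K$ and $|y-\bar z|\le1$. It is bounded below by $\min_j\min f_j$.

The relevant subgradients $\lambda$ are therefore uniformly bounded. So are the intervals $J_\lambda$, since
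$$|\sigma_\pm|\le|\lambda|+2a\max_j|Z_j(0)| .$$
By (W2), $\gamma/\Gamma$ has a uniform positive lower bound. Hence (4.1) holds for small $q$, and Proposition 6 applies. ∎

### Proof of Theorem D

We use three known results on the symmetric exchange of $k\ge3$ intervals. Each holds for almost every $\theta$.

* No iterate $T^n$, $n\ge0$, sends a discontinuity of $T^{-1}$ to a discontinuity of $T$ (Keane [13]).
* $T$ is minimal and uniquely ergodic, and hence so is its coding $Y=\operatorname{supp}\nu_\theta$ (Keane [13], Masur and Veech [14]).
* $T$ is weakly mixing (Katok and Stepin for $k=3$, Avila and Forni in general [15]).

The cell minimizer $\zeta$ is not constant. Otherwise (2.2) would make the stress constant, and (W2) would allow only one phase. This gives the first claim of (1.1).

The empirical autocorrelations converge to
$$C_l=\int(\zeta-\bar z)(\zeta\circ T^l-\bar z).$$
By van der Corput's inequality, for every $L$,
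$$\limsup_N\ \sup_\xi\Big|\frac1N\sum_n(y_n^N-\bar z)e^{\mathrm in\xi}\Big|^2\le\frac1L\sum_{|l|<L}|C_l| .$$
Weak mixing makes the right side tend to zero as $L\to\infty$. This proves (1.1).

For the last assertion, choose $\mu$ as in the proof of Proposition 6(1). Then $X=X(\lambda,\mu)$ contains $Y$ and satisfies (O). We show by induction on length that every word of $X$ is a word of $Y$. This holds for single letters.

Let $jvl$ occur in $X$, with $jv$ and $vl$ occurring in $Y$. Inside $U_v$, the points with preceding letter $j$ form a nonempty half-open interval. So do the points whose letter after $v$ is $l$.

Suppose these two intervals are disjoint. By Keane's property they have no common endpoint. An interval between them then yields a word $j'vl'$ of $Y$. The monotonicity noted in Lemma 5 gives $(j'-j)(l'-l)>0$, which contradicts (O) in $X$. So the intervals meet, and $jvl$ occurs in $Y$.

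Thus $X=Y$. Unique ergodicity and Proposition 6(2) finish the proof. ∎

## 6. Proof of Theorem B

For two wells the itinerary is
$$s_i(x)=\lfloor x+(i+1)\theta\rfloor-\lfloor x+i\theta\rfloor .$$
For irrational $\theta$, put $s^\pm=\lim_{x\to0^\pm}s(x)$. These sequences differ only at the sites $(-1,0)$, where $s^+$ reads $10$ and $s^-$ reads $01$. They are mirror images: $s^-_i=s^+_{-1-i}$.

**Lemma 7.** Let $\chi$ be regular, and put $\bar\chi(\theta)=\int\chi\,d\nu_\theta$. Then $\bar\chi$ is Lipschitz. At irrational $\theta$ it is differentiable, with
$$\bar\chi'(\theta)=-\sum_{i\in\mathbb Z} i\,\big[\chi(S^is^+)-\chi(S^is^-)\big].$$
If no fraction with denominator at most $2n+1$ separates two irrationals $\theta$ and $\theta'$, then $|\bar\chi'(\theta)-\bar\chi'(\theta')|\le Cn^2q^n$.

*Proof.* Write $\chi=\sum_{n\ge1}\chi_n$, where $\chi_n$ depends only on the sites in $[-n,n]$ and $\|\chi_n\|_\infty\le Cq^n$.

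On the circle, $x\mapsto\chi_n(s(x))$ is a step function. It jumps by $\chi_n(S^is^+)-\chi_n(S^is^-)$ at $x=i\theta$, for $-n-1\le i\le n$. These points collide only when $\theta$ is a fraction with denominator at most $2n+1$.

So $\bar\chi_n$ is continuous, and affine between such fractions. Its slope is given by the stated formula and is $O(n^2q^n)$. Summing over $n$ proves the lemma. ∎

**Step 1. The function $e(\cdot,\lambda)$ has a corner at every rational $\theta=p/N\in(0,1)$.**

Choose $\mu$ for which $\nu_\theta$ is minimizing. If $e(\cdot,\lambda)$ were differentiable at $\theta$, then (2.5) would give
$$\int R\,d\nu_{\theta\pm\varepsilon}=o(\varepsilon). \tag{6.1}$$

Take irrational $\varepsilon_n\downarrow0$. Under $\nu_{\theta+\varepsilon_n}$ the mean of $s_1+\dots+s_N$ exceeds $p$. So its support contains a sequence for which this sum is at least $p+1$. Passing to a subsequence, let $s^\sharp$ be the limit of these sequences.

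Every cylinder of length $L$ that meets this support has measure at least
$$\min_{1\le l\le L}\operatorname{dist}\big(l(\theta+\varepsilon_n),\mathbb Z\big).$$
For fixed $L$ and large $n$, this is at least $\varepsilon_n$. If $R(S^is^\sharp)>0$ for some $i$, then $R$ is bounded away from zero on a cylinder around $S^is^\sharp$. That contradicts (6.1), so $s^\sharp\in X$.

In the same way, $X$ contains a sequence with $s_1+\dots+s_N\le p-1$. This contradicts (5.3).

**Step 2. The mean strain increases with the phase fraction.**

Let $\theta$ be irrational and put $\delta=\sigma(s^+)-\sigma(s^-)$. Then $\delta_{-1-i}=-\delta_i$, and $\delta_i\to0$ as $i\to\infty$. By (2.3), $(A+c)\delta$ is at least $\gamma$ at $i=0$ and vanishes for $i\ge1$.

The operator $A$ is tridiagonal. The maximum principle on $i\ge0$, with $\delta_{-1}=-\delta_0$, gives $\delta_i\ge0$ there. The equation at $0$ then gives $\delta_0\ge\gamma/(A_0+\alpha_1+\Lambda)$.

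By (2.2), $2a\bar Z=\lambda-\int\sigma_0\,d\nu_\theta$. Lemma 7 yields
$$2a\,\partial_\theta\bar Z=\sum_{i\ge0}(2i+1)\delta_i\ge\delta_0 .$$
Since $\bar Z$ is Lipschitz in $\theta$, there are $c_1,c_2>0$, locally uniform in $\lambda$, such that
$$c_1(\theta'-\theta)\le\bar Z(\theta',\lambda)-\bar Z(\theta,\lambda)\le c_2(\theta'-\theta)\qquad(\theta<\theta'). \tag{6.2}$$
Because $\partial_\lambda e=-\bar Z$, the one-sided derivatives satisfy
$$c_1(\lambda'-\lambda)\le\partial_\theta^\pm e(\theta,\lambda)-\partial_\theta^\pm e(\theta,\lambda')\le c_2(\lambda'-\lambda)\qquad(\lambda<\lambda'). \tag{6.3}$$

**Step 3. For $0<\theta<1$, the function $\bar Z(\theta,\cdot)$ is strictly increasing.**

Otherwise (5.2) gives $\zeta_\lambda=\zeta_{\lambda'}$ for some $\lambda\ne\lambda'$. By (2.2), almost every bond then has two different stresses at the same strain. Since $f$ is differentiable away from $z^*$, this forces $\zeta_\lambda\equiv z^*$. But a constant strain gives a constant stress, and then (W2) allows only one phase.

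**Step 4. Proof of part 1.**

Fix $\bar z$. Let $\lambda$ and $\lambda'$ solve $\bar Z(\theta,\lambda)=\bar z=\bar Z(\theta',\lambda')$. By Step 3 and continuity, $\lambda'\to\lambda$ as $\theta'\to\theta$. By (5.1),
$$e(\theta',\lambda)-e(\theta,\lambda)\le Q(\theta',\bar z)-Q(\theta,\bar z)\le e(\theta',\lambda')-e(\theta,\lambda').$$
By (6.2), the outer terms differ by at most $c_2|\theta'-\theta|\,|\lambda'-\lambda|$. So $Q(\cdot,\bar z)$ and $e(\cdot,\lambda)$ have the same one-sided derivatives at $\theta$. Step 1 and Lemma 7 give part 1.

**Step 5. Proof of part 2.**

By (6.3), $\vartheta$ is nondecreasing. We next show that it reaches both endpoints.

As $\lambda\to\infty$ we have $\sigma_-\to\infty$. Hence $\phi_1(\sigma_-)\ge\phi_0(\sigma_-)$ for large $\lambda$, because $Z_0\le z^*$ and $Z_1\to\infty$. Use $f_j(z)\ge\sigma_-z-\phi_j(\sigma_-)$ and Jensen's inequality in $\mathcal E$. This gives, for every $\theta$,
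$$e(\theta,\lambda)\ge-\phi_1(\sigma_-)-\frac{(\sigma_--\lambda)^2}{4a}=e(1,\lambda).$$
So $\vartheta(\lambda)=1$ for large $\lambda$. Similarly, $\vartheta(\lambda)=0$ for very negative $\lambda$. Thus $\vartheta$ is onto $[0,1]$, the values $0$ and $1$ are taken on half-lines, and we may work in a compact interval of stresses.

For $0<\theta<1$, we have $\vartheta(\lambda)=\theta$ exactly when
$$\partial^-_\theta e(\theta,\lambda)\le0\le\partial^+_\theta e(\theta,\lambda).$$
By (6.3), this set of stresses is a single point when $\theta$ is irrational. By (6.3) and Step 1, it is a nondegenerate interval when $\theta$ is rational. Step 3 transfers both statements to the strains $\bar z=\bar Z(\theta,\lambda)$.

Finally, for $\lambda<\lambda'$, (6.2) and the monotonicity of $\bar Z$ in $\lambda$ give
$$\bar z(\lambda')-\bar z(\lambda)\ge c_1\big(\vartheta(\lambda')-\vartheta(\lambda)\big).$$
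So $\theta(\bar z)$ is Lipschitz.

**Step 6. Proof of part 3.**

A Lipschitz function maps null sets to null sets. The strains with irrational $\theta(\bar z)$ are mapped onto a set of measure one, so they have positive measure.

The fractions with denominator at most $2n+1$ cut $[0,1]$ into $O(n^2)$ intervals. Suppose $\theta=\vartheta(\lambda)$ and $\theta'=\vartheta(\lambda')$ are irrational and lie in the same interval. Then $\partial_\theta e(\theta,\lambda)=0=\partial_\theta e(\theta',\lambda')$. By (6.3) and Lemma 7,
$$c_1|\lambda-\lambda'|\le|\partial_\theta e(\theta,\lambda')-\partial_\theta e(\theta',\lambda')|\le Cn^2q^n .$$
So, for every $n$, the stresses with irrational phase fraction are covered by $O(n^2)$ sets of diameter $O(n^2q^n)$. Their Hausdorff dimension is zero. ∎

## 7. Scope

Theorem A cannot hold for all nonnegative kernels, since the concentrated kernels of [1] force mixtures on intervals of strain. We have not settled whether it extends to all completely monotone kernels, including power laws. For three or more wells, we make no claim outside the regimes of Proposition 4.
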